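# The ADO–Alexander factorization from two commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martel and Willetts express the unified knot invariant $F_\infty$ as a partial trace on Verma modules. They show that at a root of unity it equals the ADO polynomial divided by the Alexander polynomial. We give a simpler proof, in which no entry of the $R$-matrix is evaluated or factored at the root of unity. The $R$-matrix satisfies two commutation relations with the generator $E$. Their $r$-th powers are the Burau representation, and the factorization follows by comparing degrees.

## 1. The theorem, earlier proofs, and what is new

Let $\beta\in B_n$ be a braid of writhe $f$ whose closure is a knot $\mathcal K$, with the blackboard framing. Every framed knot arises in this way. Let $T$ be the action of $\beta$ on the $n$-th tensor power of the Verma module of $U_q(\mathfrak{sl}_2)$ with highest weight $s=q^\alpha$. Let $\Delta$ be the Alexander polynomial of $\mathcal K$, normalized by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. The other definitions are recalled in §2.

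**Theorem** (Willetts [W], Martel–Willetts [MW]).

**(a)** $F_\infty(q,s)=\operatorname{Tr}_{2,\dots,n}\big((1\otimes K^{\otimes(n-1)})\,T\big)$ in the completed ring $\widehat\Lambda$.

**(b)** Let $r\ge1$, and let $\zeta\in\mathbb C$ be such that $\zeta^2$ has order $r$; for example, $\zeta$ may be any primitive $2r$-th root of unity. Then, in the completed ring $\widehat\Lambda_\zeta$,
$$F_\infty(\zeta,s)=\frac{s^{rf}\,\mathrm{ADO}_r(s)}{\Delta(s^{2r})}.$$

**(c)** For $N\ge0$, $F_\infty(q,q^N)$ is the colored Jones polynomial $J_N$.

This trace description and double interpolation is the main result of [MW], and its substance is (b). The case $r=1$ implies the Melvin–Morton–Rozansky (MMR) theorem; see §4. The applications given later in [MW] (a symmetry, an intersection formula and a quantum determinant formula) are not treated here.

### Earlier proofs

Willetts [W] proved (b) by factoring the state sum term by term. He identified the denominator using the MMR theorem of Bar-Natan and Garoufalidis [BG]. Beliakova and Hikami [BH] restated his result for Habiro's series.

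The simplest earlier proof I know is that of [MW], which does not assume MMR. It has four steps.

1. At $q=1$, a binomial computation in a rescaled basis identifies each weight space with a symmetric power of the Burau representation.
2. At $q=\zeta$, the tensor power is filtered by "$r$-parts". The filtration is shown to be braid invariant, which gives representations on its quotients.
3. Each entry of the $R$-matrix is factored, using Willetts's lemma on quantum binomials and products at roots of unity. This identifies each quotient with the ADO representation tensored with a Frobenius twist of a representation from step 1.
4. MacMahon's identity and Burau's formula for $\Delta$ evaluate the trace.

More recently, Garoufalidis and Wheeler [GW] obtained expansions to all orders in $q-\zeta$, and Fang and Zhou [FZ] did so for $\mathfrak{sl}_n$. These stronger results rest on longer root-of-unity expansions of the state sum or of the braid operators.

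### What is new

The new contribution is the proof of (b). Steps 1–3 are replaced by one application of the identity $(X+Y)^r=X^r+Y^r$ (Lemma 1) and a degree count (Lemma 2). There is no $q$-Lucas factorization, no filtration, no Frobenius twist and no separate computation at $q=1$. Negative crossings need no separate treatment, and no signs or phases have to be tracked.

Step 4 is kept. We prove the determinant identity it uses and justify the passage to the completed ring. Apart from the definitions of the invariants, the only inputs are the $q$-binomial theorem and Burau's classical formula.

Several ideas are borrowed. Kashaev and Reshetikhin [KR] observed that conjugation by the $R$-matrix acts on the $r$-th powers of the generators. McPhail-Snyder [M] related this conjugation action to twisted Burau representations at a fourth root of unity. The passage from Verma traces to Burau determinants, and the argument for (c), go back to Rozansky [R]; see also [HL]. Division of the indices by $r$ appears in [W, MW, FZ], and [FZ] also uses traces of polynomial substitutions.

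## 2. Definitions

We use the conventions of [MW]. In particular, the framing factor $q^{f\alpha^2/2}$ is omitted from all quantum invariants.

**Rings.** Put $\Lambda=\mathbb Z[q^{\pm1},s^{\pm1}]$ and write
$$q^\alpha=s,\qquad \{x\}=q^x-q^{-x},\qquad \{x;i\}=\{x\}\{x-1\}\cdots\{x-i+1\}.$$
Let $I_L$ be the ideal generated by the elements $\{\alpha+l;L\}$ for $l\in\mathbb Z$, and let $\widehat\Lambda=\varprojlim\Lambda/I_L$.

Let $\widehat\Lambda_\zeta$ be the $(s^{2r}-1)$-adic completion of $\Lambda_\zeta=\mathbb Z[\zeta][s^{\pm1}]$. At $q=\zeta$, the element $\{\alpha+l;r\}$ is a unit times $\prod_{j=0}^{r-1}(s^2-\zeta^{2j})=s^{2r}-1$. Hence $q\mapsto\zeta$ extends to a continuous map $\widehat\Lambda\to\widehat\Lambda_\zeta$.

**The braiding.** Let $V$ be the free $\Lambda$-module on $v_0,v_1,\dots$, with
$$Kv_j=sq^{-2j}v_j,\qquad Ev_j=v_{j-1},\qquad v_{-1}=0.$$
Thus $KE=q^2EK$. Put
$$c_i(a)=q^{i(i-1)/2}\,\frac{\{a+i;i\}}{\{i;i\}}\,\{\alpha-a;i\}.$$
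The fraction is a quantum binomial coefficient, so $c_i(a)\in I_i$. The standard braiding [JK] and its inverse are
$$\begin{aligned}
R(v_b\otimes v_a)&=\sum_{i=0}^{b}c_i(a)\,s^{-a-b}q^{2(a+i)(b-i)}\;v_{a+i}\otimes v_{b-i},\\
R^{-1}(v_a\otimes v_b)&=\sum_{i=0}^{b}(-1)^ic_i(a)\,s^{a+b}q^{-2ab-i(i-1)}\;v_{b-i}\otimes v_{a+i}.
\end{aligned}\tag{1}$$
The generator $\sigma_i$ of $B_n$ acts on $V^{\otimes n}$ by $R$ in the factors $i,i+1$. This defines $T$.

The two relations of the title are
$$R\,(E\otimes1)=(K\otimes E)\,R,\qquad R\,(E\otimes K+1\otimes E)=(E\otimes K+1\otimes E)\,R.\tag{2}$$
The first is visible in (1): replacing $b$ by $b-1$ multiplies the $i$-th coefficient by $sq^{-2(a+i)}$. The second is the defining property that a braiding commutes with the action of $E$ on $V\otimes V$. A direct check is given in the appendix.

**Partial traces.** For $k\in\mathbb N^n$, write $v_k=v_{k_1}\otimes\dots\otimes v_{k_n}$ and $|k|=\sum k_i$. By (1), $T$ preserves the degree $|k|$. For an operator $M$, let $M_k$ be its diagonal entry at $v_k$, and put
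$$\operatorname{Tr}_{2,\dots,n}(M)=\sum_{k:\ k_1=0}M_k.$$

**The unified invariant.** The invariant $F_\infty$ is defined in [W] by a state sum on any long-knot diagram. As in [MW], we use the diagram obtained by closing the strands $2,\dots,n$ of $\beta$.

A *state* gives each crossing an index $i\ge0$ and each edge a label in $\mathbb N$. The two ends of the long knot have label $0$, and at each crossing the labels change by $a\mapsto a+i$ and $b\mapsto b-i$, as in (1). The *weight* of a state is the product of the corresponding coefficients in (1), times $sq^{-2j}$ for each closing arc with label $j$. Then $F_\infty\in\widehat\Lambda$ is the sum of all weights.

**The ADO and colored Jones polynomials.** Set $q=\zeta$ and $W=\langle v_0,\dots,v_{r-1}\rangle$. Let $T^W$ be the action of $\beta$ on $W^{\otimes n}$ given by (1), with $v_j$ read as $0$ for $j\ge r$. The ADO polynomial [ADO], in the normalization of [W, MW], is the long-knot invariant of $W$ with pivot $K^{1-r}$:
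$$\mathrm{ADO}_r=\operatorname{Tr}_{2,\dots,n}\big((1\otimes(K^{1-r})^{\otimes(n-1)})\,T^W\big).$$
The polynomial $J_N$ is defined in the same way, with $q$ generic, $s=q^N$, the module $\langle v_0,\dots,v_N\rangle$ and pivot $K$.

**Burau's formula.** Let $B$ be the unreduced Burau matrix of $\beta$, where $\sigma_i$ acts by the block
$$\begin{pmatrix}1-t&t\\1&0\end{pmatrix}$$
in rows and columns $i,i+1$. Let $B'$ be $B$ with its first row and column deleted. Burau's formula, with its exact normalization, is
$$\det(1-B')=t^{(f-n+1)/2}\,\Delta(t).\tag{3}$$
The appendix matches this with the form printed in [J, §7] and [KT, §3.4].

## 3. Proof of the theorem

### Parts (a) and (c)

Walk along the knot from the initial label $0$. The indices of a state determine all its labels, so only finitely many states have all indices less than $L$. Every other state has weight in $I_L$. Hence the state sum converges and can be regrouped freely.

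By matrix multiplication, the states whose closing arcs have labels $k_2,\dots,k_n$ have total weight $s^{n-1}q^{-2|k|}T_k$, where $k=(0,k_2,\dots,k_n)$. Summing over $k$ proves (a). It also shows that the coefficients of the power series
$$\tau(z)=\sum_{k:\ k_1=0}T_k\,z^{|k|}\in\Lambda[[z]]$$
tend to $0$ in $\widehat\Lambda$, and that
$$F_\infty=s^{n-1}\tau(q^{-2}).\tag{4}$$

At $s=q^N$ we have $\{\alpha-a;i\}=0$ whenever $a\le N<a+i$. So in a state of nonzero weight, the same walk never reaches a label greater than $N$. The states with all labels at most $N$ are exactly those that compute $J_N$. This proves (c).

### Part (b)

From now on put
$$q=\zeta,\qquad u=s^r,\qquad t=u^{-2}.$$
Then $K^r$ is the scalar $u$. Let $E_i$ be $E$ acting in the $i$-th tensor factor, and put $X_i=u^{i-1}E_i^{\,r}$. The next two lemmas hold for every braid.

**Lemma 1.** $\;T^{-1}X_iT=\sum_j B_{ij}X_j$.

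*Proof.* If $XY=\zeta^2YX$, then $(X+Y)^r=X^r+Y^r$. Indeed, by the $q$-binomial theorem each intermediate coefficient has the factor $1-\zeta^{2r}=0$ in its numerator and has a nonzero denominator. This applies to $X=E\otimes K$ and $Y=1\otimes E$.

Raising the relations (2) to the $r$-th power therefore gives
$$R\,E_1^r=uE_2^r\,R,\qquad R\,(uE_1^r+E_2^r)=(uE_1^r+E_2^r)\,R.$$
The first says that $R^{-1}X_2R=X_1$. The second says that $R$ commutes with $X_1+tX_2$. Subtracting, we get
$$R^{-1}X_1R=(1-t)X_1+tX_2.$$
These are the two rows of the Burau block. The same computation applies to $\sigma_i$ and $X_i,X_{i+1}$, and $\sigma_i$ commutes with the other $X_j$. The assertion is preserved by products and inverses, so it holds for all braids. ∎

The common kernel of the $X_i$ is $W^{\otimes n}$, so by Lemma 1 every braid preserves $W^{\otimes n}$. Thus the truncation in the definition of $T^W$ discards nothing, and $T^W$ is the restriction of $T$. Let $\tau_W(z)$ be the polynomial formed by the terms $T_kz^{|k|}$ of $\tau(z)$ with all $k_i<r$. Since $K^{1-r}=u^{-1}K$,
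$$u^{n-1}\,\mathrm{ADO}_r=s^{n-1}\tau_W(\zeta^{-2}).\tag{5}$$

**Lemma 2.** $\;\det(1-z^rB')\,\tau(z)=\tau_W(z)$ in $\Lambda_\zeta[[z]]$.

*Proof.* Regard the monomials $x^k$ of $\Lambda_\zeta[x_1,\dots,x_n]$ as the basis dual to the $v_k$. The transpose $S$ of $T$ preserves degree and has the same diagonal entries as $T$. The transpose of $X_i$ is multiplication by $y_i=u^{i-1}x_i^r$. So Lemma 1 says that
$$S(y_i\,g)=(By)_i\,S(g)$$
for every polynomial $g$.

Write $k=e+rj$ with $e,j\in\mathbb N^n$ and all $e_i<r$. Then $x^k$ is a unit multiple of $y^jx^e$, and
$$S(y^jx^e)=(By)^j\,S(x^e),\qquad\text{where } (By)^j=\prod_i(By)_i^{j_i}.$$
Multiplication by a polynomial in $y$ does not change exponents modulo $r$. The only monomial of degree $|e|$ whose exponents are congruent to $e$ modulo $r$ is $x^e$ itself. Hence only the term $T_e\,x^e$ of $S(x^e)$ contributes to the diagonal entry, and
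$$T_{e+rj}=T_e\cdot[y^j]\,(By)^j.\tag{6}$$
Here $[y^j]$ denotes the coefficient of $y^j$.

The condition $k_1=0$ means $e_1=j_1=0$. In that case we may set $y_1=0$ in (6), which replaces $B$ by $B'$. Summing (6) gives
$$\tau(z)=\tau_W(z)\sum_{j\in\mathbb N^{n-1}}z^{r|j|}\,[y^j]\,(B'y)^j.$$

The last sum is the graded trace of the substitution $y\mapsto B'y$ on polynomials in $y_2,\dots,y_n$. It is therefore unchanged when $B'$ is conjugated. Over an algebraically closed field containing $\Lambda_\zeta$, take $B'$ triangular with diagonal entries $\lambda_i$. The sum becomes
$$\sum_j\prod_i(z^r\lambda_i)^{j_i}=\frac1{\det(1-z^rB')}.\qquad∎$$

**End of the proof.** The coefficients of $\tau$ tend to $0$ in $\widehat\Lambda_\zeta$, and the other two factors in Lemma 2 are polynomials in $z$. We may therefore substitute $z=\zeta^{-2}$, for which $z^r=1$. By (4) and (5),
$$\det(1-B')\,F_\infty(\zeta,s)=u^{n-1}\,\mathrm{ADO}_r.$$
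By (3), $\det(1-B')=u^{n-1-f}\Delta(u^2)$. Hence
$$\Delta(s^{2r})\,F_\infty(\zeta,s)=s^{rf}\,\mathrm{ADO}_r.$$
Finally, $\Delta(s^{2r})\equiv1$ modulo $s^{2r}-1$, so it is invertible in $\widehat\Lambda_\zeta$. This proves (b). ∎

## 4. The MMR theorem, and an example

**Corollary** (MMR). If $f=0$, then $J_N|_{q=e^{h/N}}$ tends to $1/\Delta(e^{2h})$ coefficientwise in $h$ as $N\to\infty$.

*Proof.* The substitution $q=e^h$, $s=e^w$ sends $I_L$ into $(w,h)^L$. So it sends $F_\infty$ to a series $G(w,h)\in\mathbb Q[[w,h]]$. By (c), $J_N|_{q=e^{h/N}}=G(h,h/N)$, which tends coefficientwise to $G(h,0)$. Now apply (b) with $r=1$ and $\zeta=1$. Since $\mathrm{ADO}_1=1$, it gives $G(h,0)=1/\Delta(e^{2h})$. ∎

**Example.** For the trefoil $\beta=\sigma_1^3$, formula (1) gives
$$T_{(0,m)}=s^{-2m}\prod_{j=0}^{m-1}(1-s^{-2}q^{2j}).$$
At $q=\zeta$, increasing $m$ by $r$ multiplies this by $t(1-t)$. That is the single entry of $B'$, as (6) predicts. Also $\det(1-B')=1-t+t^2=t\,\Delta(t)$, as in (3).

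## Appendix: two routine checks

Both facts below are standard. They are included so that the conventions can be verified.

**The second relation in (2).** Apply both sides to $v_b\otimes v_a$ and compare the coefficients of $v_{a+i-1}\otimes v_{b-i}$. They agree for $i=0$. For $1\le i\le b$, with $c_i(-1)=0$, the required equality is
$$c_i(a)-c_i(a-1)=q^{i-1}\{\alpha-2a-i+1\}\,c_{i-1}(a).$$
After division by $q^{i-1}c_{i-1}(a)/\{i\}$, this reads
$$\{a+i\}\{\alpha-a-i+1\}-\{a\}\{\alpha-a+1\}=\{i\}\{\alpha-2a-i+1\},$$
which follows on expanding the brackets.

**Formula (3).** For a knot, the formula in [J, KT] is
$$\frac{\det(1-B^{\rm red})}{1+t+\dots+t^{n-1}}=t^{(f-n+1)/2}\Delta(t),$$
where $B^{\rm red}$ is the reduced Burau matrix. The matrix $B$ fixes the column $\mathbf 1=(1,\dots,1)^{\mathsf T}$ and the row $p=(1,t,\dots,t^{n-1})$, and it acts on $\ker p$ as $B^{\rm red}$. Over $\mathbb Q(t)$, the adjugate of $1-B$ is therefore $\det(1-B^{\rm red})$ times the projection $\mathbf 1p/(p\mathbf 1)$. Taking its $(1,1)$ entry gives (3).

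## References

- [ADO] Y. Akutsu, T. Deguchi, T. Ohtsuki, *Invariants of colored links*, J. Knot Theory Ramifications 1 (1992).
- [BG] D. Bar-Natan, S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996).
- [BH] A. Beliakova, K. Hikami, *Non-semisimple invariants and Habiro's series*, arXiv:2009.13285.
- [FZ] H. Fang, T. Zhou, *Nonsymmetric Newton interpolation and relative Habiro lifts of type-A knot invariants*, arXiv:2611.35491.
- [GW] S. Garoufalidis, C. Wheeler, *A lift of the colored Jones polynomial of a knot*, arXiv:2603.01619.
- [HL] V. Huynh, T. T. Q. Lê, *On the colored Jones polynomial and the Kashaev invariant*, arXiv:math/0503296.
- [J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
- [JK] C. Jackson, T. Kerler, *The Lawrence–Krammer–Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$*, Adv. Math. 228 (2011); arXiv:0912.2114.
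- [KR] R. Kashaev, N. Reshetikhin, *Braiding for the quantum $\mathfrak{gl}_2$ at roots of unity*, preprint (2004).
- [KT] C. Kassel, V. Turaev, *Braid Groups*, Graduate Texts in Mathematics 247, Springer, 2008.
- [M] C. McPhail-Snyder, *Holonomy invariants of links and nonabelian Reidemeister torsion*, Quantum Topol. 13 (2022).
- [MW] J. Martel, S. Willetts, *Unified invariant of knots from homological braid action on Verma modules*, arXiv:2112.15204.
- [R] L. Rozansky, *The universal R-matrix, Burau representation, and the Melvin–Morton expansion of the colored Jones polynomial*, Adv. Math. 134 (1998); arXiv:q-alg/9604005.
- [W] S. Willetts, *A unification of the ADO and colored Jones polynomials of a knot*, Quantum Topol. 13 (2022); arXiv:2003.09854.
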